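\documentclass[a4paper,reqno,oneside]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Gnp}{G_{n,p}}
\newcommand{\cB}{\mathcal B}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof of the threshold for the Maker-Breaker $H$-game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nenadov, Steger and Stojakovi\'c showed that, apart from exceptions caused by
forests and triangles, the Maker-Breaker $H$-game on the random graph $G_{n,p}$
has threshold $n^{-1/m_2(H)}$. We give a short proof of their theorem which
quotes nothing beyond the inequalities of Markov, Chernoff and Janson. Maker's
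win is obtained by counting plays. Breaker wins by a single strategy, the same
for all $H$, which maintains a linear bound on the number of Maker's edges.
\end{abstract}

\maketitle

\section{Introduction}

A Maker-Breaker game is given by a finite board and a family of its subsets, the
winning sets. The two players take turns, Maker first, and each turn consists of
claiming one free element of the board. Maker's aim is to own a whole winning
set, and Breaker's aim is to stop her. In the \emph{$H$-game} on a graph $G$ the
board is $E(G)$, and Maker wants to own a copy of a fixed graph $H$.

Stojakovi\'c and Szab\'o~\cite{SS05} began the study of such games on the random
graph $\Gnp$. They found that the triangle game has threshold $n^{-5/9}$, and
M\"uller and Stojakovi\'c~\cite{MS14} later settled the case of larger cliques.
In general one expects the game to change hands when a typical edge starts to lie
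in many copies of $H$, since before that point Breaker can deal with the copies in
small groups. The relevant parameter is the following. For a graph $J$ with
$v_J\ge3$ vertices and $e_J$ edges put $d_2(J)=(e_J-1)/(v_J-2)$. The
\emph{$2$-density} $m_2(H)$ is the maximum of $d_2(J)$ over all $J\subseteq H$
with $v_J\ge 3$, and $H$ is \emph{strictly $2$-balanced} if $J=H$ is the only
maximiser.

\begin{theorem}[Nenadov, Steger, Stojakovi\'c~\cite{NSS16}]\label{thm:main}
Suppose that a graph $H$ has a strictly $2$-balanced subgraph $H'$ with
$d_2(H')=m_2(H)$ which is neither a forest\footnote{The statement
in~\cite{NSS16} has ``tree'' here. That wording additionally admits only graphs
$H$ of maximum degree at most one, which have to be excluded: a matching has
$2$-density $1/2$, and $G_{n,Cn^{-2}}$ has no edges with probability bounded
away from zero.} nor a triangle. Then there are constants $c,C>0$ such that
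\[
\lim_{n\to\infty}\Pr[\text{Maker wins the $H$-game on }\Gnp]=
\begin{cases}
1, & p\ge Cn^{-1/m_2(H)},\\
0, & p\le cn^{-1/m_2(H)}.
\end{cases}
\]
\end{theorem}

The proof in~\cite{NSS16} has three parts. The $1$-statement is derived from the
random Ramsey theorem of R\"odl and Ruci\'nski~\cite{RR95}, and again, in a
stronger form, from hypergraph containers. A deterministic theorem says that
Breaker wins on every board of density at most $m_2(H)$. Finally, $\Gnp$ is pruned
to a core, which is shown, following Nenadov and Steger~\cite{NS16}, to fall into
pieces of bounded size. Nenadov, Person, \v Skori\'c and Steger~\cite{NPSS17}
deduced the $0$-statement for $H'\neq C_4$ from an anti-Ramsey theorem, also by way
of pieces of bounded size. In this note we simplify all three parts.

The main gain is in the deterministic part. In~\cite{NSS16} it is a case analysis
on the integer and fractional parts of $m_2(H)$ and on the number of edges of $H$.
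It uses a minimum degree argument, orientations obtained from Hall's theorem,
Nash-Williams' arboricity theorem, a game on two forests, and a lemma
from~\cite{MS14} for $K_4$. We replace all of this by one rule: Breaker allows
Maker at most
\[
e_H-1+\big(\lceil d_2(H)\rceil-1\big)(u-v_H)
\]
edges on any $u\ge 2$ vertices. That Breaker can enforce bounds of this kind is an
instance of the theory of games on matroids, due to Lehman~\cite{Leh64} and to
Bednarska and Pikhurko~\cite{BP05}, and we include a direct proof. What appears to
be new is that one such bound handles every $H$.

For the random part of the $0$-statement we use the clusters of Kuperwasser and
Samotij~\cite{KS24}, which make pruning unnecessary. The idea of exploring a
cluster edge by edge in order of arrival, so that there are only exponentially
many outcomes, is theirs as well. They bound the ratio of edges to vertices in a
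cluster, and they cut the exploration off at $\log n$ vertices or after a fixed
number of degenerate steps. We stop as soon as the explored graph is too dense.
This leaves one geometric series and no cut-off, and a monotonicity observation
extends the bound to all subgraphs of a cluster.

Our proof of the $1$-statement is a counting version of the random strategy of
Bednarska and \L uczak~\cite{BL00}. That strategy was carried over to random
boards in~\cite{SS05}, and it is pointed out in~\cite{NSS16} that it offers an
alternative to containers. In counting form, all that is left of it is an
application of Markov's inequality.

Section~\ref{sec:prelim} contains notation and one standard estimate. We prove the
$1$-statement in Section~\ref{sec:one}, describe Breaker's strategy in
Section~\ref{sec:breaker}, and prove the $0$-statement in Section~\ref{sec:zero}.

\section{Preliminaries}\label{sec:prelim}

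We write $e_G(U)$ for the number of edges of $G$ inside a vertex set $U$, and
$m(G)=\max_{J\subseteq G}e_J/v_J$ for the \emph{density} of $G$. We put
$N=\binom n2$ and let $G_{n,m}$ be the uniformly random graph with $m$ edges on
$n$ labelled vertices. An event holds \emph{w.h.p.} if its probability tends to
$1$, and $n$ is always assumed to be large.

Every graph $H$ that we consider contains a cycle, so $m_2(H)>1$. Isolated vertices
of $H$ then affect neither $m_2(H)$ nor the game on $\Gnp$, and we assume that there
are none. As the game is finite and has no draws, exactly one player has a winning
strategy.

\begin{theorem}[Janson's inequality, see {\cite[Theorem~2.14]{JLR00}}]\label{thm:janson}
Let $A_1,\dots,A_t$ be non-empty sets of edges of $K_n$, and put
\[
\mu=\sum_i q^{|A_i|},\qquad
\Delta=\sum_{(i,j)\,:\,A_i\cap A_j\neq\emptyset}q^{|A_i\cup A_j|},
\]
where the second sum includes the pairs with $i=j$. Then the probability that
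$G_{n,q}$ contains no $A_i$ is at most $e^{-\mu^2/(2\Delta)}$.
\end{theorem}

We need it only through the following well-known consequence.

\begin{lemma}\label{lem:free}
For every graph $H$ containing a cycle there is $\delta>0$ such that
$\Pr[G_{n,m}\text{ is $H$-free}]\le e^{-\delta m}$ whenever
$n^{2-1/m_2(H)}\le m\le N$.
\end{lemma}

\begin{proof}
Put $q=m/n^2\ge n^{-1/m_2(H)}$. By the definition of $m_2(H)$, every $J\subseteq H$
with $e_J\ge1$ satisfies $n^{v_J}q^{e_J}\ge n^2q=m$. For the copies of $H$ in $K_n$
we have $\mu=\Theta(n^{v_H}q^{e_H})$, and sorting pairs of copies by their
intersection $J$ gives
\[
\Delta=O\Big(\sum_{J\subseteq H,\ e_J\ge1}n^{2v_H-v_J}q^{2e_H-e_J}\Big)=O(\mu^2/m).
\]
So $G_{n,q}$ is $H$-free with probability $e^{-\Omega(m)}$. By Markov's inequality
$G_{n,q}$ has at most $m$ edges with probability at least $1/2$. Since being
$H$-free is a decreasing property, it follows that
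$\Pr[G_{n,m}\text{ is $H$-free}]\le2\Pr[G_{n,q}\text{ is $H$-free}]=e^{-\Omega(m)}$.
\end{proof}

\section{Proof of the $1$-statement of Theorem~\ref{thm:main}}\label{sec:one}

If Breaker has a winning strategy, then every way of playing against it produces an
$H$-free graph. We show that $\Gnp$ has too few $H$-free subgraphs for this.

\begin{proof}[Proof of the $1$-statement]
Take $\delta$ from Lemma~\ref{lem:free} and choose $\eps>0$ with
$1-3\eps>e^{-\delta}$. Let $C=4/\eps$, $p\ge Cn^{-1/m_2(H)}$ and
$m=\lceil\eps Np\rceil$, so that $n^{2-1/m_2(H)}\le m\le N$. Let $Z$ be the number of
sequences of $m$ distinct edges of $G=\Gnp$ which form an $H$-free graph. By
Lemma~\ref{lem:free},
\[
\mathbb E[Z]\le N^me^{-\delta m}\cdot p^m.
\]

Suppose that $e_G\ge(1-\eps)Np$ and that Breaker has a winning strategy on $G$. Let
him follow it. Before each of Maker's first $m$ moves at most $2(m-1)<2\eps Np$ edges
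are taken, so she has at least $(1-3\eps)Np$ moves to choose from. Whatever she
chooses, her first $m$ edges form an $H$-free graph. Hence
$Z\ge\big((1-3\eps)Np\big)^m$. The inequalities of Chernoff and Markov now give
\[
\Pr[\text{Breaker wins on }G]\le e^{-\eps^2Np/2}
+\Big(\frac{e^{-\delta}}{1-3\eps}\Big)^m=e^{-\Omega(n^2p)}.\qedhere
\]
\end{proof}

With $4\eps$ in place of $3\eps$, the same count applies after any $\eps Np$ edges
have been removed from $G$. This gives the resilience version of the $1$-statement
proved in~\cite{NSS16}.

\section{A criterion for Breaker's win}\label{sec:breaker}

We first show that Breaker can halve a linear bound on the number of edges.

\begin{proposition}\label{prop:halve}
Let $r(u)=ku-\ell$, where $k$ and $\ell$ are integers, and let $G$ be a graph with
$e_G(U)\le2r(|U|)$ for every set $U$ of at least two vertices. Then Breaker, moving
second, can ensure that every such $U$ spans at most $r(|U|)$ of Maker's edges.
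\end{proposition}

\begin{proof}
Give Maker's edges weight $2$, free edges weight $1$ and Breaker's edges weight $0$,
and let $w(U)$ be the total weight of the edges inside $U$. It suffices for Breaker
to restore, after each move of Maker, the condition
\begin{equation}\label{eq:invariant}
w(U)\le2r(|U|)\qquad\text{for all $U$ with }|U|\ge2,
\end{equation}
which holds at the start.

Suppose that \eqref{eq:invariant} holds and Maker claims an edge $xy$. This adds $1$
to $w(U)$ if $x,y\in U$, and changes nothing otherwise. Call $U$ \emph{overfull} if it
now violates \eqref{eq:invariant}; then $x,y\in U$ and $w(U)=2r(|U|)+1$. If $U$ and $W$
are overfull, then, as the weights are non-negative and $r$ is affine,
\begin{align*}
w(U\cap W)+w(U\cup W)&\ge w(U)+w(W)\\
&=\big(2r(|U\cap W|)+1\big)+\big(2r(|U\cup W|)+1\big).
\end{align*}
Both $U\cap W$ and $U\cup W$ contain $x$ and $y$, so neither term on the left exceeds
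the corresponding bracket. Thus $U\cap W$ is overfull too.

Consequently, if there are overfull sets, the intersection $T$ of all of them is
overfull. Its weight is odd, so $T$ spans a free edge. Breaker claims this edge,
which lowers the weight of every overfull set by $1$ and restores
\eqref{eq:invariant}. If no set is overfull, any move will do.
\end{proof}

Extra edges claimed by Breaker only lower the weights, so they never disturb this
strategy. It remains to choose $r$, and we take a line through the point
$(v_H,e_H-1)$.

\begin{theorem}\label{thm:det}
Let $H$ be a graph with $v_H\ge4$ and $d_2(H)>1$. Then Breaker, moving second, wins
the $H$-game on every graph $G$ with $m(G)\le d_2(H)$.
\end{theorem}

\begin{proof}
Put $d=d_2(H)$ and $k=\lceil d\rceil-1$. Then $1\le k<d\le k+1\le 2k$. Let
\[
r(u)=e_H-1+k(u-v_H)=(d-k)(v_H-2)+k(u-2).
\]
We check the assumption of Proposition~\ref{prop:halve} for a set $U$ of size $u$. If
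$u\ge4$, then $v_H\ge4$ and $2k\ge d$ give
\[
2r(u)\ge4(d-k)+2k(u-2)=4d+2k(u-4)\ge du\ge e_G(U).
\]
If $u\in\{2,3\}$, then $r(u)$ is an integer larger than $u-2$, so
$2r(u)\ge2(u-1)\ge\binom u2$. Breaker can therefore hold Maker to $r(v_H)=e_H-1$ edges
on every set of $v_H$ vertices.
\end{proof}

\section{Proof of the $0$-statement of Theorem~\ref{thm:main}}\label{sec:zero}

Preventing $H'$ also prevents $H$, so we may assume that $H=H'$. Thus $H$ is strictly
$2$-balanced, $d_2(H)=m_2(H)>1$ and $v_H\ge4$. The graph $\Gnp$ is too dense for
Theorem~\ref{thm:det}, but the game splits into independent games on sparse boards.

\begin{definition}
Call two edges of $G$ \emph{linked} if some copy of $H$ in $G$ contains both. The
\emph{clusters} of $G$ are the classes of the equivalence relation on $E(G)$
generated by this relation, regarded as graphs without isolated vertices.
\end{definition}

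\begin{lemma}\label{lem:clusters}
Let $H$ be a strictly $2$-balanced graph containing a cycle. There is $c>0$ such that
for $p\le cn^{-1/m_2(H)}$, w.h.p.\ every cluster $K$ of $\Gnp$ has $m(K)\le m_2(H)$.
\end{lemma}

The $0$-statement follows at once.

\begin{proof}[Proof of the $0$-statement]
The clusters partition the board, and each copy of $H$ lies in one of them. By
Lemma~\ref{lem:clusters}, w.h.p.\ Theorem~\ref{thm:det} applies to every cluster.
Breaker answers each move of Maker in the same cluster, using the strategy given
there, and plays arbitrarily if that cluster has no free edge left.
\end{proof}

We turn to the proof of Lemma~\ref{lem:clusters}. For a graph $F$ define the integer
\[
\lambda(F)=(e_H-1)v_F-(v_H-2)e_F,
\]
which is negative exactly when $e_F/v_F>m_2(H)$. Note that
$\lambda(K_2)=\lambda(H)=2e_H-v_H$.

Let $F$ be a subgraph of a cluster $K$, with $e_F\ge1$. A \emph{step} replaces $F$ by
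$F\cup\hat H$, where $\hat H\subseteq K$ is a copy of $H$ which shares an edge with $F$
but is not contained in $F$. Each step adds at least one edge, and by the definition
of a cluster a step is possible unless $F=K$. As in~\cite{NS16,KS24}, we call the step
\emph{regular} if $F$ and $\hat H$ have exactly two common vertices, and
\emph{degenerate} otherwise.

\begin{claim}\label{cl:step}
A regular step leaves $\lambda$ unchanged, and a degenerate step lowers it by at
least $1$.
\end{claim}

\begin{proof}
With $J=F\cap\hat H$ we have
\[
\lambda(F)-\lambda(F\cup\hat H)=\lambda(J)-\lambda(H)
=(e_H-1)(v_J-2)-(v_H-2)(e_J-1).
\]
In a regular step $J=K_2$ and this is zero. In a degenerate step $J$ is a proper
subgraph of $\hat H$ with $v_J\ge3$, so $d_2(J)<d_2(H)$ and the right-hand side is a
positive integer.
\end{proof}

\begin{claim}\label{cl:count}
There are a constant $A=A(H)$ and families $\cB_1,\cB_2,\dots$ of graphs such that
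$|\cB_s|\le A^s$, every $F\in\cB_s$ has $s$ edges and $\lambda(F)<0$, and every cluster
$K$ with $\lambda(K)<0$ contains a copy of a member of some $\cB_s$.
\end{claim}

\begin{proof}
Fix an order of the vertices and of the edges of $H$. Given $K$, we grow a subgraph
$F$ from a single edge, numbering its vertices and its edges $1,2,\dots$ as they
arrive. Each added copy is taken with an isomorphism from $H$, and its new vertices
and edges are numbered in the order of $H$. A pointer starts at edge $1$, and we
repeat the following until $\lambda(F)<0$:
\begin{quote}
if the edge under the pointer lies in a copy of $H$ in $K$ that is not contained in
$F$, add such a copy to $F$; otherwise move the pointer to the next edge.
\end{quote}
If the pointer passed all edges of $F$, no step would be possible and we would have
$F=K$. As $\lambda(K)<0$, the process stops before this happens. Let $\cB_s$ consist
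of all numbered graphs with $s$ edges at which the process can stop, for any cluster
of any graph.

A run ending in $\cB_s$ has fewer than $s$ pointer moves and fewer than $s$ steps. We
record it as a word with one letter for each of these. One letter stands for a pointer
move and one for a degenerate step. A regular step gets one of $2e_H$ further letters,
which says which edge of $H$ is glued to the edge under the pointer, and in which
direction. There are at most $(2e_H+2)^{2s}$ such words.

For each degenerate step we also record, for every vertex of $H$, the number of its
image if that image is already in $F$, and $0$ otherwise. Since $v_F\le2s$, there are at
most $(2s+1)^{v_H}\le3^{v_Hs}$ possibilities for this list. The value of $\lambda$
starts at $2e_H-v_H$ and is non-negative before the last step, so by
Claim~\ref{cl:step} there are at most $2e_H-v_H+1\le2e_H$ degenerate steps.

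The word and the lists determine the numbered graph. Hence $|\cB_s|\le A^s$ with
$A=(2e_H+2)^2\cdot9^{e_Hv_H}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:clusters}]
Let $c=1/(2A)$. A cluster $K$ with $m(K)>m_2(H)$ has a subgraph on which $\lambda$ is
negative. This subgraph can be grown into $K$ by steps, so $\lambda(K)<0$ by
Claim~\ref{cl:step}, and $K$ contains a member of some $\cB_s$ by
Claim~\ref{cl:count}. A given $F\in\cB_s$ appears in $\Gnp$ with probability at most
\[
n^{v_F}p^s\le c^s\,n^{\lambda(F)/(e_H-1)}\le c^s\,n^{-1/(e_H-1)}.
\]
The probability that such a cluster exists is therefore at most
\[
\sum_{s\ge1}(Ac)^s\,n^{-1/(e_H-1)}=n^{-1/(e_H-1)}=o(1).\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. The triangle was excluded at just
one point, the bound $v_H\ge4$ in Theorem~\ref{thm:det}, and the argument also explains
its exponent $5/9$. For $H=K_3$ we have $\lambda(F)=2v_F-e_F$, and
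Proposition~\ref{prop:halve} with $r(u)=u-1$ applies to every cluster with
$\lambda(K)\ge2$, by Claim~\ref{cl:step}. So we stop the process as soon as
$\lambda(F)\le1$. Then $e_F\ge2v_F-1$, which forces $v_F\ge5$ and hence $v_F\le5e_F/9$.
The union bound becomes $\sum_{s\ge1}(An^{5/9}p)^s$, and we recover the result
of~\cite{SS05} that Breaker w.h.p.\ wins the triangle game when $p\ll n^{-5/9}$.

\end{document}
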